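\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\HA}{\mathrm{HA}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\IQC}{\mathrm{IQC}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\QLog}{\mathrm{QLog}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\fle}{\preccurlyeq}
\newcommand{\fge}{\succcurlyeq}
\newcommand{\lle}{\trianglelefteq}
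\newcommand{\llt}{\vartriangleleft}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{First-order logic in extensions of Heyting arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jongh and Leivant showed that the only first-order laws obeyed by Heyting arithmetic are the intuitionistic ones. We study whether this survives the addition of an intermediate logic, that is, whether the resulting theory obeys only the laws that were added. For the first-order logic of a class of finite frames, or of a recursively axiomatised universal class of frames, we show that it does exactly when the corresponding propositional logic is determined by finite trees. In particular, the first-order logic of Heyting arithmetic with Dummett's schema is quantified Dummett logic. If quantifiers may be relativised, the condition on trees disappears. Finally, we show that intuitionistic logic is the only propositional logic with the disjunction property for which Leivant's theorem holds.
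\end{abstract}

\maketitle

\section{Introduction}

In \cite{dejongh}, de Jongh showed that Heyting arithmetic $\HA$ adds nothing to the logic on which it is based: a formula is intuitionistically valid as soon as $\HA$ proves all of its arithmetical instances. For first-order formulas he allowed the quantifiers to be relativised. Leivant \cite{leivant} showed that this is not needed, and van Oosten \cite{vanoosten} gave a semantical proof. The first-order theorem is delicate. For example, after adding Church's thesis the set of first-order laws is not even computably enumerable, see Visser \cite{visser}.

Suppose we add the instances of an intermediate logic $J$ to $\HA$. If the resulting theory obeys no laws beyond $J$, then $\HA$ is said to have the \emph{de Jongh property} for $J$. Going beyond the method of Smory\'nski \cite{smorynski} for finite trees, de Jongh, Verbrugge and Visser \cite{dvv} proved that $\HA$ has this property for every propositional logic determined by finite frames, and they conjectured the same for every propositional intermediate logic. The property is defined for first-order logics as well, see Iemhoff and Passmann \cite[Definition 8]{iemhoff-passmann}. However, as far as we know, for $\HA$ it has been established only at the two extremes, intuitionistic and classical logic.

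In this paper we take up the first-order problem. Some restriction on $J$ is needed, since $\HA$ with the constant domain schema proves the law of the excluded middle. There are two natural choices: the first-order logic of a class of frames, with expanding domains, and the least first-order extension $\Q\Lambda$ of a propositional logic $\Lambda$. We prove the following.
\begin{itemize}
\item Let $\C$ be a class of finite frames, or a recursively axiomatised universal class of frames. Then $\HA$ has the de Jongh property for the first-order logic of $\C$ if and only if the propositional logic of $\C$ is determined by finite trees (Theorem \ref{thm-class}). In particular it has the property for $\Q\LC$, where $\LC$ is Dummett's logic.
\item With relativised quantifiers, as in de Jongh's original theorem, the property holds for all of these classes. It also holds for $\Q\KC$, where $\KC$ is the logic of the weak excluded middle (Theorem \ref{thm-rel}).
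\item If $\Lambda$ has the disjunction property or is contained in $\KC$, then $\HA$ has the de Jongh property for $\Q\Lambda$ only if $\Lambda$ is intuitionistic logic (Corollary \ref{cor-dp}).
\end{itemize}
Thus, the first-order analogue of the theorem of \cite{dvv} is true with relativisation and false without it. The literal first-order analogue of their conjecture is false, although it holds for $\LC$. We do not obtain a complete list of the $\Lambda$ for which it holds.

Our approach has a precedent in Kuyper's work on first-order logic in the Medvedev lattice \cite{kuyper}. There a Kripke model is encoded by tagging each solution of a problem with the name of a node, and by giving each individual its own condition of existence. An induction then shows that every formula is sent to the code of its truth set \cite[Theorem 7.4]{kuyper}. We carry out such an encoding inside arithmetic, where it is the numbers that are tagged with nodes. In \cite{kuyper} the search for a witness can run away along an infinite ascending chain, and such chains have to be excluded. We must allow them, and dense chains as well. The main new step is to control the search by ordinals below $\varepsilon_0$. Our negative results have a parallel in an observation from \cite[Proposition 5.4]{kuyper}: being able to search the domain for a witness of a decidable predicate produces extra first-order laws.

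We borrow from two other sources. Listing the nodes of a frame in a linear order, and recovering the valuation by $\Pi_2$-conditions, follows \cite{dvv}. For a frame with one node, our construction is essentially the known way of obtaining a model of Peano arithmetic from an $\alpha$-large set, see Ketonen and Solovay \cite{ketonen-solovay} and Avigad and Sommer \cite{avigad-sommer}.

Section \ref{sec-prelim} contains the definitions. In section \ref{sec-trees} we prove a lemma on finite trees, which we use in section \ref{sec-models} to encode Kripke models in models of $\HA$. Section \ref{sec-class} deals with classes of frames, and section \ref{sec-dp} with the disjunction property.

We write $\leq$ for the order on numbers and $\fle$ for the order on a frame. Tuples are coded by iterating Cantor's pairing function $\langle\cdot,\cdot\rangle$. The language of arithmetic has the symbols $0,S,+,\cdot$ and $=$. Intuitionistic propositional and first-order logic are denoted by $\IPC$ and $\IQC$. For background we refer to Chagrov and Zakharyaschev \cite{cz} on intermediate logics, to Troelstra and van Dalen \cite{tvd} on $\HA$ and Kripke completeness, and to H\'ajek and Pudl\'ak \cite{hp} on classical arithmetic.

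\section{The de Jongh property}\label{sec-prelim}

Our first-order formulas contain relation symbols, possibly nullary, but no equality or function symbols. An \emph{intermediate first-order logic} is a set of formulas between $\IQC$ and classical logic which is closed under modus ponens, generalisation and substitution.

\begin{defi}
A \emph{translation} $\sigma$ assigns to every $n$-ary relation symbol $P$ an arithmetical formula $P^\sigma$ with $n$ free variables. We write $\phi^\sigma$ for the result of substituting these into $\phi$. A \emph{relativised translation} also specifies an arithmetical formula $\delta(v)$, to which all quantifiers of $\phi$ are then restricted.
\end{defi}

\begin{defi}
For an intermediate first-order logic $J$, let $\HA(J)$ be $\HA$ together with the universal closures of all arithmetical instances of formulas in $J$, with parameters allowed. We say that $\HA$ has the \emph{de Jongh property} for $J$ if for every sentence $\phi$
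\[\phi \in J \iff \HA(J) \vdash \phi^\sigma \text{ for all translations } \sigma.\]
The \emph{relativised de Jongh property} is defined in the same way, using relativised translations and $\exists v\, \delta(v) \to \phi^\sigma$ in place of $\phi^\sigma$.
\end{defi}

A \emph{frame} is a poset with a least element, its root. A \emph{cone} is the set of nodes above a given node. A frame is \emph{tree-like} if the predecessors of each node are linearly ordered, and a finite tree-like frame is a \emph{finite tree}. A \emph{p-morphism} is a monotone map $g$ such that every $u \fge g(x)$ is $g(y)$ for some $y \fge x$. Kripke models have non-empty domains $D_x$, with $D_x \subseteq D_y$ for $x \fle y$. For a non-empty class $\C$ of frames, $\Log(\C)$ and $\QLog(\C)$ are the propositional and the first-order formulas valid on $\C$.

Validity passes to cones and to p-morphic images. Hence a Kripke model of $\HA$ on a frame validating $J$ is a model of $\HA(J)$. If $\phi \in \QLog(\C)$, then its relativisation to an inhabited predicate is also in $\QLog(\C)$. So for these logics only the implication from right to left is at issue, in either version of the property.

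\begin{defi}
A class of frames is \emph{universal} if it consists of all frames satisfying some computable set of universal sentences in the language $\{\fle\}$.
\end{defi}

Such a class is closed under ultraproducts and under taking subposets with a least element. Examples are the linear frames, and the frames of depth at most $n$ or of width at most $n$. We will use the following known results.

\begin{thm}\label{thm-known}\leavevmode
\begin{enumerate}[\rm (i)]
\item\label{k-jankov} {\rm (Jankov, see \cite[Chapter 9]{cz})} Every finite frame validating $\Log(\C)$ is a p-morphic image of a cone of a member of $\C$.
\item\label{k-hb} {\rm (Hilbert and Bernays, see \cite{hp})} Every consistent, computably axiomatised classical theory has a model with an arithmetical elementary diagram.
\item\label{k-corsi} {\rm (Corsi \cite{corsi}, Corsi and Ghilardi \cite{corsi-ghilardi})} $\Q\LC$ is the first-order logic of the linear frames, and $\Q\KC$ is that of the directed frames.
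\item\label{k-dp} {\rm (Minari and Zakharyaschev, see \cite[Chapter 15]{cz})} An intermediate propositional logic with the disjunction property has the same disjunction-free theorems as $\IPC$.
\end{enumerate}
\end{thm}

\section{Splitting trees}\label{sec-trees}

In this section we fix a set $W \subseteq \omega$ and a linear order $\lle$ on $W$ with a least element. By an \emph{interval} we mean a non-empty set of the form $\{z \mid x \lle z \llt y\}$ or $\{z \mid x \lle z\}$. We are going to cut $W$ into smaller and smaller intervals, attaching a number to each of them.

\begin{defi}
A \emph{block} is a pair $(m,U)$ with $m \in \omega$ and $U$ an interval. We call $m$ its \emph{number} and the $\lle$-least element of $U$ its \emph{label}. A \emph{splitting tree} is a finite rooted tree of blocks such that:
\begin{enumerate}[\rm (i)]
\item\label{st-1} if $(m,U)$ is not a leaf, then the intervals of its children partition $U$, and every $y \in U$ with $y \leq m$ is the label of a child;
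\item\label{st-2} if $B$ is a proper ancestor of $B'$, or the interval of $B$ lies entirely before that of $B'$, then $B$ has a smaller number than $B'$.
\end{enumerate}
A \emph{front} below $B$ is a set of proper descendants of $B$ whose intervals partition the interval of $B$.
\end{defi}

Note that every block which is not a leaf has a child with the same label, and that two blocks whose intervals meet are comparable in the tree.

\begin{lem}\label{lem-basic}
In a splitting tree the following hold.
\begin{enumerate}[\rm (i)]
\item\label{b-1} If the label of $B$ is $\llt$-below that of $B'$, then $B$ has the smaller number.
\item\label{b-2} If $L$ is a front below $B$ and $C$ is a child of $B$, then $L$ contains $C$ or a descendant of $C$ with the same label as $C$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), either the intervals are disjoint and that of $B$ comes first, or the blocks are comparable and $B$ is the ancestor. For (ii), take the member of $L$ whose interval contains the label of $C$. It is comparable with $C$ and is not a proper ancestor of $C$. So its interval is contained in that of $C$, and has the same least element.
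\end{proof}

For $0 < \alpha < \varepsilon_0$, write $\alpha = \beta + \omega^\gamma$ with $\omega^\gamma$ the last term of the Cantor normal form, and let
\[\alpha[m] = \begin{cases} \beta & \text{if } \gamma = 0\\ \beta + \omega^{\gamma[m]} \cdot (m+2) & \text{otherwise.}\end{cases}\]
Then $\alpha[m] < \alpha$.

\begin{defi}
A splitting tree has \emph{depth} $0$ if it consists of one block. It has \emph{depth} $\alpha > 0$ if its root $(m,U)$ is not a leaf and the subtree at every child of the root has depth $\alpha[m]$.
\end{defi}

A tree has finite depth $k$ exactly when all its leaves are at height $k$, i.e.\ at distance $k$ from the root. For $0 < \eta \leq \omega^\gamma$ we have $(\omega^\gamma \cdot k + \eta)[m] = \omega^\gamma \cdot k + \eta[m]$. By induction on $\eta$ it follows that a tree of depth $\omega^\gamma \cdot (k+1)$ is a tree of depth $\omega^\gamma$ with trees of depth $\omega^\gamma \cdot k$ attached at its leaves.

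Trees of every depth exist. To build one of depth $\alpha$ over $U$, choose a number $m$ for the root. If $\alpha > 0$, cut $U$ at the finitely many $y \in U$ with $y \leq m$, and build trees of depth $\alpha[m]$ over the pieces, from left to right. This terminates, whichever increasing sequence of numbers we choose along the way.

\begin{defi}
A block with number $m$ and label $x$ \emph{hits} a set $A \subseteq W \times \omega$ if $(x,b) \in A$ for some $b \leq m$. A splitting tree \emph{decides} a sequence $(A_a)_{a \in \omega}$ of such sets if for every block $B = (m,U)$ and every $a \leq m$ the following holds: if some proper descendant of $B$ hits $A_a$, then some child of $B$ hits $A_a$. A \emph{contraction} of a splitting tree is a splitting tree obtained from it by deleting blocks other than the root, keeping the ancestor relation.
\end{defi}

If a block hits $A$, then so does every descendant with the same label.

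\begin{prop}\label{prop-contract}
For every sequence $(A_a)_{a \in \omega}$, every splitting tree of depth $\omega^\alpha$ has a contraction of depth $\alpha$ which decides $(A_a)_{a \in \omega}$.
\end{prop}
\begin{proof}
We use induction on $\alpha$. If $\alpha = 0$, keep only the root. Otherwise let $m$ be the number of the root and let $\eta = \omega^{\alpha[m]}$. The subtrees at the children of the root have depth $\eta \cdot (m+2)$. So there are fronts $L_0,\dots,L_{m+2}$ below the root, where $L_0$ is the set of its children, such that the part of the tree from any block of $L_j$ to $L_{j+1}$ has depth $\eta$. Let
\[Q_j = \{a \leq m \mid \text{some block in $L_j$ hits $A_a$}\}.\]
Every block in $L_j$, or between $L_j$ and $L_{j+1}$, has a descendant in $L_{j+1}$ with the same label. Thus $Q_0 \subseteq \dots \subseteq Q_{m+2} \subseteq \{0,\dots,m\}$, and there is a $j \leq m+1$ with $Q_j = Q_{j+1}$.

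Delete all blocks strictly between the root and $L_j$, and all blocks beyond $L_{j+1}$. By Lemma \ref{lem-basic}\eqref{b-2} the result is a splitting tree. The subtrees at the children of the root now have depth $\eta$. By the induction hypothesis we can contract each of them to depth $\alpha[m]$ in such a way that it decides the sequence. It remains to check the root. If $a \leq m$ and one of its remaining proper descendants hits $A_a$, then $a \in Q_{j+1} = Q_j$, so one of its children hits $A_a$.
\end{proof}

\section{Encoding Kripke models in Heyting arithmetic}\label{sec-models}

Call a Kripke model \emph{arithmetical} if its nodes and individuals are numbers and its frame, the relation $d \in D_x$ and the forcing relation $x \Vdash \psi(\vec d)$ are arithmetical, the last one uniformly in $\psi$.

\begin{defi}
A linear order $\lle$ extending $\fle$ is \emph{compatible} with a Kripke model if $y \lle x \fle z$ implies $D_y \cap D_z \subseteq D_x$.
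\end{defi}

\begin{lem}\label{lem-compatible}
Every Kripke model on a tree-like frame forces the same sentences as a model on the same frame with which every linear extension is compatible.
\end{lem}
\begin{proof}
For an individual $d$, call two nodes equivalent if they have a common lower bound whose domain contains $d$. Since the frame is tree-like, this is an equivalence relation on $\{x \mid d \in D_x\}$. Rename $d$ at $x$ to the pair consisting of $d$ and the class of $x$. This does not affect forcing. Now let $y \lle x \fle z$ and let $e \in D_y \cap D_z$ in the new model. Then $e \in D_w$ for some $w \fle y,z$. The nodes $w$ and $x$ are comparable and $w \lle x$. So $w \fle x$, and $e \in D_x$.
\end{proof}

\begin{thm}\label{thm-encode}
Let $\gK$ be an arithmetical Kripke model on a frame $W$, and let $\lle$ be an arithmetical linear extension of its order. Then there are a subposet $X \supseteq W$ of an ultrapower of $W$, a Kripke model $\gM$ of $\HA$ on $X$, and a relativised translation $\sigma$ with $\gM \Vdash \exists v\, \delta(v)$, such that for every sentence $\psi$
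\[\gK \Vdash \psi \iff \gM \Vdash \psi^\sigma.\]
If $W$ is directed, then so is $X$. If $\lle$ is compatible with $\gK$, then $\sigma$ can be taken to be an unrelativised translation.
\end{thm}

We first describe $\gM$. The domain at a node $x$ will be an initial segment of a non-standard model, whose last part is tagged with $x$.

Fix $n \geq 1$ such that $\lle$ and all the data of $\gK$ are $\Sigma_n$. Let $f$ be an increasing function computable in $\emptyset^{(n)}$ such that $f(a) > a$ and $f(a)$ bounds:
\begin{enumerate}[\rm (a)]
\item sums, products and pairs of numbers $\leq a$;
\item\label{f-b} the least witness of every true $\Sigma_n$-statement $\exists v\, \rho(v,\vec b)$ such that the code of $\rho$ and the parameters $\vec b$ are $\leq a$;
\item\label{f-c} for every node $x$, formula $\psi$ and parameters $\vec d$ from $D_x$, all $\leq a$: a witness in $D_x$, if $\psi(\vec d)$ is existential and forced at $x$; and a node $y \fge x$, together with an element of $D_y$ where needed, which refutes $\psi(\vec d)$, if this is an implication or a universal formula not forced at $x$;
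\item\label{f-d} an upper bound in $W$ of any two nodes $\leq a$, if $W$ is directed.
\end{enumerate}

For $k \in \omega$ let $\alpha_k^k = k$, and let $\alpha_k^i = \omega^{\alpha_k^{i+1}}$ for $i < k$. Consider the following procedure with oracle $\emptyset^{(n)}$. For $k = 0,1,2,\dots$ in turn, it builds a splitting tree $T_k^0$ of depth $\alpha_k^0$ over $W$, one block at a time, as in section \ref{sec-trees}. When it creates a block with label $y$, it chooses a number $m$ greater than $k$, than $y$, than $f(m')$ for every number $m'$ chosen earlier, and than the code of its own run so far. (The last condition is legitimate by the recursion theorem.) It then outputs $(m,k,y)$. We call the numbers chosen in this way \emph{block numbers}.

Next, list the formulas of arithmetic as $\phi_0,\phi_1,\dots$, with subformulas first. For each $k$ and $i < k$ we define a contraction $T_k^{i+1}$ of $T_k^i$ and a \emph{table} $V_k(\phi_i)$. The table is a set of pairs $(x,\vec a)$, where $x \in W$ and $\vec a$ assigns numbers to the free variables of $\phi_i$. We leave the restriction of assignments to subformulas implicit. For $a = \langle x,\vec a\rangle$ let
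\[A_a = \begin{cases}
\{(x,b) \mid (x,\vec a,b) \in V_k(\psi)\} & \text{if } \phi_i = \exists v\, \psi\\
\{(y,b) \mid y \fge x,\ (y,\vec a,b) \notin V_k(\psi)\} & \text{if } \phi_i = \forall v\, \psi\\
\{(y,0) \mid y \fge x,\ (y,\vec a) \in V_k(\psi) \setminus V_k(\chi)\} & \text{if } \phi_i = \psi \to \chi,
\end{cases}\]
and let $A_a = \emptyset$ in all other cases. By Proposition \ref{prop-contract}, choose a contraction $T_k^{i+1}$ of depth $\alpha_k^{i+1}$ which decides $(A_a)_{a \in \omega}$. For existential $\phi_i$, put $(x,\vec a)$ in the table if some block of $T_k^{i+1}$ hits $A_a$. For universal formulas and implications, put it in the table if no block of $T_k^{i+1}$ hits $A_a$. For atomic formulas and $\bot$ use truth, and for $\wedge$ and $\vee$ take the intersection and the union of the earlier tables.

Now take the ultrapower of all of this by a non-principal ultrafilter on $\omega$. We obtain a model $\N$ of true arithmetic and a Kripke model $\gK^*$ on a frame $W^*$. Let $c \in \N$ be represented by the identity function. For standard $i$ let $T^i$ and $V(\phi_i)$ be represented by $k \mapsto T_k^i$ and $k \mapsto V_k(\phi_i)$, and let $T$ be represented by $k \mapsto T_k^k$. By \L o\'s's theorem, $T$ is an internal splitting tree of non-standard depth $c$, and it is a contraction of every $T^i$.

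Let $G$ be the set of blocks at standard height in $T$; none of them is a leaf. Let $X \subseteq W^*$ be the set of their labels. For $x \in X$ let
\[I_x = \{b \in \N \mid b \leq m \text{ for some block $(m,U) \in G$ with label } x\}.\]

\begin{lem}\label{lem-cuts}
Let $x \in X$.
\begin{enumerate}[\rm (i)]
\item\label{c-1} $I_x$ is closed under $f$ and contains $x$ and $c$. If $x \lle y \in X$, then $I_x \subseteq I_y$.
\item\label{c-2} If $a \in I_x$ and $x \lle y \in W^*$, then some block in $G$ with number $\geq a$ has $y$ in its interval.
\item\label{c-3} If $x \lle y \in W^*$ and $y \in I_x$, then $y \in X$.
\item\label{c-4} Every block of $T^0$ with number in $I_x$ has a label $\lle x$. All sufficiently large block numbers in $I_x$ belong to blocks of $T^0$ with label $x$.
\end{enumerate}
\end{lem}
\begin{proof}
A block in $G$ with label $x$ has a child in $G$ with label $x$. Together with the choice of the block numbers and Lemma \ref{lem-basic}\eqref{b-1}, this gives (i) and (iv). For (ii), take $B \in G$ with label $x$ and number $\geq a$. The intervals of the blocks of $T$ at the same height as $B$ partition $W^*$. The one containing $y$ is that of $B$ or a later one, so its number is $\geq a$. For (iii), apply (ii) with $a = y$; then $y$ is the label of a child of the block we find.
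\end{proof}

The root of $W$ is the label of the root of $T$, so $W \subseteq X$ by \eqref{c-3}. Suppose $W$ is directed and $y \lle z$ are in $X$. Then $y,z \in I_z$, so they have an upper bound in $I_z$ by \eqref{f-d}, and this upper bound is in $X$ by \eqref{c-3}. Hence $X$ is directed.

Let $\gM$ be the Kripke model on $(X,\fle)$ which has at $x$ the substructure $I_x$ of $\N$.

\begin{lem}\label{lem-tables}
For $x \in X$ and $\vec a$ in $I_x$, we have $x \Vdash \phi_i(\vec a)$ in $\gM$ if and only if $(x,\vec a) \in V(\phi_i)$. Consequently, $\gM$ is a model of $\HA$.
\end{lem}
\begin{proof}
We use induction on $i$. Only the quantifiers and implication need an argument. Let $a = \langle x,\vec a\rangle$, which is in $I_x$, and let $A_a$ be the internal set used for $\phi_i$. We claim that
\begin{equation}\label{eq-hit}
\text{some block of $T^{i+1}$ hits $A_a$} \iff (y,b) \in A_a \text{ for some $y \in X$ and $b \in I_y$}.
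\end{equation}
The right-hand side says that some block in $G$ hits $A_a$, so it implies the left-hand side. Conversely, let $B_0 \in T^{i+1}$ hit $A_a$ and let $y$ be its label. Then $x \lle y$. By Lemma \ref{lem-cuts}\eqref{c-2} there is a block $B \in G$ with number $\geq a$ whose interval contains $y$. The blocks $B$ and $B_0$ are comparable in $T^{i+1}$. If $B_0$ is $B$ or an ancestor of $B$, then $B$ has label $y$ and hits $A_a$. Otherwise $B_0$ is a proper descendant of $B$. Since $T^{i+1}$ decides the sequence, some child $C$ of $B$ in $T^{i+1}$ hits $A_a$. The children of $B$ in $T$ form a front below $B$ in $T^{i+1}$. By Lemma \ref{lem-basic}\eqref{b-2} one of them is $C$ or a descendant of $C$ with the same label. This block is in $G$ and hits $A_a$, which proves the claim.

By the induction hypothesis, the right-hand side of \eqref{eq-hit} says that $x \Vdash \phi_i(\vec a)$ if $\phi_i$ is existential, and that $x \nVdash \phi_i(\vec a)$ in the other two cases. This completes the induction.

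The quantifier-free axioms of $\HA$ hold in every $I_x$. Suppose that $x$ forces $\phi(0,\vec a)$ and $\forall v (\phi(v,\vec a) \to \phi(Sv,\vec a))$, but not $\phi(b,\vec a)$, where $b \in I_x$. The internal set $\{v \mid (x,v,\vec a) \notin V(\phi)\}$ then has a least element $\leq b$. This element lies in $I_x$, which contradicts the two assumptions. So $\gM$ forces induction.
\end{proof}

Next, we show that $\gM$ can read its own tags. Call a formula $\rho$ \emph{absolute} if for all $x \in X$ and $\vec a$ in $I_x$ we have $x \Vdash \rho(\vec a)$ exactly when $\N \models \rho(\vec a)$. Since the domains are initial segments of $\N$, the absolute formulas are closed under the connectives and bounded quantification. By \eqref{f-b} and induction on the prefix, prenex $\Sigma_n$-formulas are absolute. In particular, $\gK^*$ is described by absolute formulas.

Let $\Lab(m,k,y)$ say that there is a code $s$ of a finite run of our procedure which outputs $(m,k,y)$. The part after $\exists s$ is built from $\Sigma_n$-formulas by connectives and bounded quantifiers, so it is absolute. If $\Lab(m,k,y)$ is true and $m \in I_x$, then there is such an $s$ below the next block number, hence in $I_x$. So $\Lab$ is absolute as well. For a formula $\rho(k,y,\vec v)$ let
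\[\rho^\infty(\vec v) = \forall u \exists m,k,y\, (u \leq m \wedge \Lab(m,k,y) \wedge \rho(k,y,\vec v)).\]
If $\rho$ is absolute, $x \in X$ and $\vec a$ is in $I_x$, then Lemma \ref{lem-cuts}\eqref{c-4} gives
\begin{equation}\label{eq-limit}
x \Vdash \rho^\infty(\vec a) \iff \N \models \rho(c,z,\vec a) \text{ for all $z \in X$ with $z \fge x$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-encode}]
Write $D_x$ and $\Vdash^*$ for the domains and the forcing relation of $\gK^*$. Let $E_x$ be the set of $a \in I_x$ with $x \Vdash \delta(a)$, or all of $I_x$ in the unrelativised case. We will define $\sigma$ and surjections $\pi_x : E_x \to D_x \cap I_x$ such that $\pi_z$ extends $\pi_x$ for $x \fle z$, and such that
\begin{equation}\label{eq-main}
x \Vdash \psi^\sigma(\vec a) \iff x \Vdash^* \psi(\pi_x \vec a)
\end{equation}
for atomic $\psi$, all $x \in X$ and all $\vec a$ in $E_x$.

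In the relativised case, let $\delta$ be $(v \in D_y)^\infty$ and let $P^\sigma$ be $(y \Vdash^* P(\vec v))^\infty$. By \eqref{eq-limit} we have $E_x = D_x \cap I_x$, and we can take $\pi_x$ to be the identity. Note that $E_x$ contains the domain of the root of $\gK$, so $\gM \Vdash \exists v\, \delta(v)$.

Now assume that $\lle$ is compatible with $\gK$. Fix $d_0$ in the domain of the root of $\gK$, and let
\[p(k,y,\langle m,d\rangle) = \begin{cases} d & \text{if } \exists y' \leq m\, (\Lab(m,k,y') \wedge d \in D_{y'} \cap D_y)\\ d_0 & \text{otherwise.}\end{cases}\]
The graph of $p$ is absolute and $p(k,y,v) \leq v + d_0$. Let $\pi_x(v) = p(c,x,v)$ for $v \in I_x$. This maps into $D_x \cap I_x$, and it is onto, because we can take $m$ to be the number of a block in $G$ with label $x$. Let $x \fle z$, $\langle m,d\rangle \in I_x$, $\Lab(m,c,y')$ and $d \in D_{y'}$. Then $y' \lle x$ by Lemma \ref{lem-cuts}\eqref{c-4}, so by compatibility $d \in D_x$ if and only if $d \in D_z$. Thus $\pi_z$ extends $\pi_x$. Let $P^\sigma$ be $\rho^\infty$, where $\rho(k,y,\vec v)$ is an absolute formula expressing $y \Vdash^* P(p(k,y,v_1),\dots,p(k,y,v_l))$. Then \eqref{eq-main} for $P$ follows from \eqref{eq-limit}.

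In both cases we extend \eqref{eq-main} to all $\psi$ by induction. Conjunction, disjunction and $\bot$ are immediate. A witness for an existential formula in $\gM$, or a counterexample to an implication or a universal formula, gives one in $\gK^*$ by applying $\pi$. Conversely, by \eqref{f-c} a witness in $\gK^*$ can be found in $D_x \cap I_x$, which is the range of $\pi_x$. Likewise, a counterexample in $\gK^*$, consisting of a node $z \fge x$ and possibly some $d \in D_z$, can be found in $I_x$. Then $z \in X$ by Lemma \ref{lem-cuts}\eqref{c-3}, and $d \in D_z \cap I_z$ is in the range of $\pi_z$. So we get a counterexample in $\gM$.

Finally, apply \eqref{eq-main} to a sentence at the root, and use \L o\'s's theorem.
\end{proof}

\begin{thm}\label{thm-rel}
Let $\C$ be a class of finite frames, a universal class, or the class of directed members of a universal class. Then $\HA$ has the relativised de Jongh property for $\QLog(\C)$. In particular, it has this property for $\Q\KC$.
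\end{thm}
\begin{proof}
Let $\phi$ be refuted on $W \in \C$. View the countermodel, with a linear extension of its frame, as a two-sorted classical structure. The forcing of $\psi$ is expressed by a classical formula computable from $\psi$. So by Theorem \ref{thm-known}\eqref{k-hb} we may assume that the model and the linear extension are arithmetical; if $W$ is finite we keep the same frame. Now apply Theorem \ref{thm-encode}. If $W$ is finite then $X = W$, and in the other cases $X \in \C$ as well. So $\gM$ is a model of $\HA(\QLog(\C))$ which refutes $\exists v\, \delta(v) \to \phi^\sigma$. The last claim follows from Theorem \ref{thm-known}\eqref{k-corsi}.
\end{proof}

\section{Finite frames and universal classes}\label{sec-class}

Without relativisation we needed a compatible linear extension, which Lemma \ref{lem-compatible} provides for tree-like frames. In this section we show that the restriction to trees is not an artefact of the proof.

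The reason is Rosser's comparison of witnesses. Let $S_i = \exists v\, \rho_i(v)$ for $i < l$, and assume that each $\rho_i$ is decidable, i.e.\ $\forall v (\rho_i(v) \vee \neg\rho_i(v))$. We say that $S_i$ \emph{wins} among these sentences if
\[\exists v \Big(\rho_i(v) \wedge \bigwedge_{j<i} \neg\rho_j(v) \wedge \forall w < v \bigwedge_{j<l} \neg\rho_j(w)\Big).\]
From the assumption of decidability, $\HA$ proves that at most one sentence wins, that a winner is true, and that there is a winner if one of the $S_i$ is true.

\begin{ex}\label{ex-kc}
Every translation of
\[(\exists v \neg P(v) \to \exists v \neg R(v)) \vee (\exists v \neg R(v) \to \exists v \neg P(v))\]
is provable in $\HA(\Q\KC)$. Indeed, negations are decidable in this theory. Let $\theta$ say that the translation of $\exists v \neg P(v)$ wins against that of $\exists v \neg R(v)$. Then $\neg\theta$ implies the first disjunct and $\neg\neg\theta$ implies the second. However, the formula is refuted on the four-element Boolean lattice, by adding a counterexample to $P$ at one atom and a counterexample to $R$ at the other. So it is not in $\Q\KC$.
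\end{ex}

\begin{lem}\label{lem-pullback}
Let $g$ be a p-morphism from the frame of a Kripke model of $\HA(J)$ onto a finite frame $F$. Assume that for each $u \in F$ the set $\{x \mid g(x) \fge u\}$ is the truth set of a sentence. Then $F$ validates every propositional formula in $J$.
\end{lem}
\begin{proof}
Taking disjunctions, the preimage of every upwards closed subset of $F$ is the truth set of a sentence. So a valuation on $F$ refuting a formula pulls back to an arithmetical instance which is refuted in the model.
\end{proof}

The \emph{unravelling} of a finite frame $F$ is the finite tree of all paths which start at the root and pass at each step to an immediate successor, ordered by extension. Sending a path to its last node is a p-morphism onto $F$.

\begin{prop}\label{prop-unravel}
Assume that $\HA$ has the de Jongh property for $J$, and let $F$ be a finite frame validating $J$. Then the unravelling of $F$ validates every propositional formula in $J$.
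\end{prop}
\begin{proof}
Let $r$ be the root of $F$. Take a unary symbol $P_u$ for each $u \in F$ and write $S_u = \exists v P_u(v)$. Let $\eta$ be the conjunction of $S_r$, the decidability of each $P_u$, and, for all $u,u' \in F$,
\[(S_u \wedge S_{u'}) \leftrightarrow \bigvee_{w \fge u,u'} S_w \qquad\text{and}\qquad \Big(S_u \to \bigvee_{w \succ u} S_w\Big) \to \bigvee_{w \not\fle u} S_w.\]
Consider the model on $F$ with $D_x = \{u \mid u \fle x\}$ in which $P_u$ holds of $u$ only. It forces $\eta$, and its root does not force $\bigvee_{w \neq r} S_w$. So $\eta \to \bigvee_{w \neq r} S_w$ is not in $J$. By the de Jongh property and Kripke completeness, there are a translation and a Kripke model of $\HA(J)$ whose root forces the translation of $\eta$ but not that of any $S_w$ with $w \neq r$. We drop the translation from the notation.

By the first displayed formula, for each node $x$ of this model there is a greatest $u$ with $x \Vdash S_u$, which we call $e(x)$, and $x \Vdash S_w$ exactly when $w \fle e(x)$. By the second, if $e(x) \fle u$ then there is a $y \fge x$ with $e(y) = u$.

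Define a path $g(x)$ as follows. Start at $r$. Having reached $u$, consider the sentences $S_w$ with $w$ an immediate successor of $u$. If $x$ forces one of them, move to the $w$ for which $x$ forces that $S_w$ wins among them; otherwise stop. This path ends in $e(x)$, and the root is sent to the trivial path. Winning persists, so $g$ is monotone. Also, $g(x)$ extends a given path exactly when $x$ forces the corresponding conjunction of statements about winners.

Let $w$ be an immediate successor of $e(x)$ and take $y \fge x$ with $e(y) = w$. Then $g(y)$ extends $g(x)$ and ends in $w$, so it is $g(x)$ followed by $w$. Thus $g$ is a p-morphism onto the unravelling, and Lemma \ref{lem-pullback} applies.
\end{proof}

\begin{thm}\label{thm-class}
Let $\C$ be a class of finite frames or a universal class. Then $\HA$ has the de Jongh property for $\QLog(\C)$ if and only if $\Log(\C)$ is the logic of a class of finite trees.
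\end{thm}
\begin{proof}
Let $J = \QLog(\C)$. First note that $\Log(\C)$ is determined by the finite members of $\C$. For universal $\C$ this is the usual selection argument. Starting from the root of a countermodel, select above each selected node a counterexample to each subformula $\psi \to \chi$ for which neither $\psi \to \chi$ nor $\psi$ is forced there. The set of forced subformulas grows at each step, so we obtain a finite subposet refuting the same formula.

If $\HA$ has the de Jongh property for $J$, then by Proposition \ref{prop-unravel} the unravellings of the finite members of $\C$ validate $\Log(\C)$. As they map onto these members, they determine $\Log(\C)$.

Conversely, assume that $\Log(\C)$ is the logic of a class of finite trees. Let $\C'$ be the class of tree-like p-morphic images of cones of members of $\C$. These frames validate $J$. Applying Theorem \ref{thm-known}\eqref{k-jankov} twice, we see that every finite $F \in \C$ is a p-morphic image of a finite tree $Y_F \in \C'$. Let $\phi \notin J$ be refuted on $W \in \C$.

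If $\C$ consists of finite frames, then $\phi$ is also refuted on $Y_W$. By Lemma \ref{lem-compatible} and Theorem \ref{thm-known}\eqref{k-hb} there is an arithmetical countermodel on $Y_W$ with a compatible linear extension. Theorem \ref{thm-encode} gives a model of $\HA$ on $Y_W$, hence of $\HA(J)$, refuting a translation of $\phi$.

Now let $\C$ be universal. Then $\C'$ is closed under ultraproducts. It is also closed under subposets with a least element. Indeed, if $g$ is a p-morphism from $Z \in \C$ onto $Y$, and $Y' \subseteq Y$ has least element $g(x)$, then $g$ restricts to a p-morphism from $\{z \fge x \mid g(z) \in Y'\} \in \C$ onto $Y'$.

Let $F$ range over the finite subposets of $W$ containing the root, and take an ultrafilter containing $\{F \mid w \in F\}$ for each $w \in W$. The ultraproduct of the $Y_F$ is in $\C'$. It maps p-morphically onto the ultraproduct of the $F$, which contains a copy of $W$ with the same root. The preimage of this copy is a frame in $\C'$ which maps p-morphically onto $W$. So $\phi$ is refuted on a frame in $\C'$, and by Lemma \ref{lem-compatible} it is refuted by a model with a compatible linear extension.

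Consider the structure consisting of this model, its linear extension, and a member of $\C$ with a p-morphism onto its frame. All the properties just mentioned are expressed by a computable classical theory, so by Theorem \ref{thm-known}\eqref{k-hb} we may take the structure to be arithmetical. The frame $X$ provided by Theorem \ref{thm-encode} is then in $\C'$. So $\gM$ is a model of $\HA(J)$ refuting a translation of $\phi$.
\end{proof}

\begin{cor}\label{cor-lc}
A first-order sentence is in $\Q\LC$ if and only if all its translations are provable in $\HA$ with the schema $(\phi \to \psi) \vee (\psi \to \phi)$.
\end{cor}
\begin{proof}
The linear frames form a universal class whose propositional logic is that of the finite chains. Apply Theorem \ref{thm-class} and Theorem \ref{thm-known}\eqref{k-corsi}.
\end{proof}

Theorem \ref{thm-class} also gives the de Jongh property for the first-order logics of all finite frames, of all frames of depth at most $n$, and of any single finite tree. Taking $\C$ to be the class of all frames, we recover Leivant's theorem.

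\section{Logics with the disjunction property}\label{sec-dp}

The logics $\Q\Lambda$ are often not Kripke complete, see Ghilardi \cite{ghilardi}, so Theorem \ref{thm-class} does not cover them. Proposition \ref{prop-unravel} does apply: if $\Lambda$ is determined by finite frames and $\HA$ has the de Jongh property for $\Q\Lambda$, then $\Lambda$ is determined by finite trees. We will now see that this condition is not sufficient.

\begin{thm}\label{thm-dp}
Let $\Lambda$ be an intermediate propositional logic whose theorems in the connectives $\wedge$ and $\to$ are those of $\IPC$. Then $\HA$ has the de Jongh property for $\Q\Lambda$ if and only if $\Lambda = \IPC$.
\end{thm}

One direction is Leivant's theorem. The other follows from the next two lemmas, since $\IPC$ is the logic of the finite trees.

\begin{lem}
Let $\Lambda$ be as in Theorem \ref{thm-dp} and assume that $\HA$ has the de Jongh property for $\Q\Lambda$. Then $\Lambda$ is valid on every finite tree in which each node has at most two immediate successors.
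\end{lem}
\begin{proof}
Each such tree is a p-morphic image of a full binary tree $2^{\leq n}$, so it is enough to consider these. Take a variable $p_t$ for each $t \in 2^{\leq n}$. Let $\eta$ be the conjunction of
\[p_{ti} \to p_t \qquad\text{and}\qquad (p_{t(1-i)} \to p_{ti}) \to p_{ti} \qquad (|t| < n,\ i < 2).\]
The formula $\eta \to p_\emptyset$ is refuted on $2^{\leq n}$ by making $p_t$ false exactly at the initial segments of $t$. So it is not in $\Lambda$. Take a cone of the canonical model of $\Lambda$ whose root forces $\eta$ but not $p_\emptyset$.

We turn the variables into conditions of existence. Let $D_x = \{*\} \cup \{t \mid x \Vdash p_t\}$, let the unary predicate $P_t$ hold of $t$ only, and let all other relations be empty. Then $P_t$ is decidable and $S_t = \exists v P_t(v)$ is equivalent to $p_t$. Put $p_* = \top$. We can replace $\exists v\, \psi(v)$ by $\bigvee_d (p_d \wedge \psi(d))$ and $\forall v\, \psi(v)$ by $\bigwedge_d (p_d \to \psi(d))$. So every formula with parameters in $D_x$ is equivalent above $x$ to a propositional formula, and therefore this is a model of $\Q\Lambda$.

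By the de Jongh property there are a translation and a Kripke model of $\HA(\Q\Lambda)$ in which the $P_t$ are decidable, $\eta$ holds with $S_t$ in place of $p_t$, and the root does not force $S_\emptyset$. For a node $x$ define $g(x) \in 2^{\leq n}$ as follows. Start at $\emptyset$. At $t$ with $|t| < n$, move to $ti$ if $x$ forces that $S_{t(1-i)}$ wins among $S_{t0}$ and $S_{t1}$, and stop if $x$ forces neither of these two sentences. As before, $g$ is monotone, it sends the root to $\emptyset$, and the preimages of cones are truth sets.

Let $g(x) = t$ with $|t| < n$, and let $i < 2$. Since $x \nVdash S_{ti}$, there is a $y \fge x$ which forces $S_{t(1-i)}$ but not $S_{ti}$. So $g(y)$ extends $ti$. The node $y$ forces neither $S_{ti0}$ nor $S_{ti1}$, if these are defined, because they imply $S_{ti}$. Hence $g(y) = ti$. Thus $g$ is a p-morphism onto $2^{\leq n}$, and we apply Lemma \ref{lem-pullback}.
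\end{proof}

The second lemma combines two familiar devices: a model with so many automorphisms that few sets are definable, and the colouring of the teeth of an infinite comb modulo $k$. The point is that $\HA$ can define the colouring, while first-order logic cannot.

\begin{lem}
Assume that $\Lambda$ is valid on every finite tree in which each node has at most two immediate successors, and that $\HA$ has the de Jongh property for $\Q\Lambda$. Then $\Lambda$ is valid on all finite trees.
\end{lem}
\begin{proof}
It is enough to treat the full $k$-ary tree $k^{\leq h}$, for $k,h \geq 1$. For $1 \leq j \leq h$ take a binary symbol $R_j$ and a unary symbol $C_j$. Let $E_j = \exists d\, C_j(d)$, and put $E_0 = \top$ and $E_{h+1} = \bot$. Let $\eta$ be the conjunction, for $1 \leq j \leq h$, of the universal closures of:
\begin{enumerate}[\rm (a)]
\item\label{h-a} $R_j$ is decidable, irreflexive and transitive, and $\exists e (R_j(d,e) \wedge R_j(d',e))$;
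\item\label{h-b} $E_j \to E_{j-1}$, and $C_j(d) \wedge C_j(d') \wedge R_j(d,e) \to R_j(d',e)$;
\item\label{h-c} $\forall d \exists e \big(R_j(d,e) \wedge (C_j(e) \to E_{j+1})\big) \to E_j$.
\end{enumerate}

We first show that $\eta \to E_1$ is not in $\Q\Lambda$. For a linear order $L$ with least element $0$, let $W(L)$ consist of the sequences $s = (s_1,\dots,s_l)$ over $L$ with $1 \leq l \leq h+1$. Put $s \fle t$ if $|s| \leq |t|$, $s_i = t_i$ for $i < |s|$, and $s_{|s|} \leq t_{|s|}$. This is a tree-like frame. If $L$ is finite, each node has at most two immediate successors, obtained by increasing the last entry or by appending $0$.

Let $L$ be the non-negative rationals. Consider the model on $W(L)$ with constant domain $L^h$, in which $R_j(d,e)$ means $d_j < e_j$, and $s \Vdash C_j(d)$ if and only if $|s| > j$ and $s_j = d_j$. Let all other relations be empty. Then $s \Vdash E_j$ if and only if $|s| > j$. So \eqref{h-a} and \eqref{h-b} hold, and the root does not force $E_1$. For \eqref{h-c}, let $|s| \leq j$, and choose $d$ with $d_j = s_j$ if $|s| = j$, and arbitrarily otherwise. Whenever $d_j < e_j$ there is a node $t \fge s$ of length $j+1$ with $t_j = e_j$. It forces $C_j(e)$ but not $E_{j+1}$. So $s$ does not force the antecedent of \eqref{h-c}.

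Given finitely many parameters, consider the order automorphisms of $L$ fixing all their coordinates. Their orbits form a finite linear order $L'$, and the quotient map induces a p-morphism from $W(L)$ onto $W(L')$. Two nodes with the same image are conjugate under an automorphism of the model which fixes the parameters, because we may use a different automorphism of $L$ in each coordinate. So the truth set of every formula with these parameters is the preimage of an upwards closed subset of $W(L')$. Since $W(L')$ validates $\Lambda$, our model is a model of $\Q\Lambda$.

By the de Jongh property there are a translation and a Kripke model of $\HA(\Q\Lambda)$ whose root forces $\eta$ but not $E_1$. Fix $j$ and reason in $\HA + \eta$. By \eqref{h-a} we can define a sequence by letting $e_0 = 0$ and letting $e_{m+1}$ be the least $e$ with $R_j(e_m,e)$ and $R_j(m,e)$. Define the \emph{colour} of $d$ to be the residue modulo $k$ of the least $m$ with $R_j(d,e_m)$. The colour of $e_m$ is the residue of $m+1$. Hence for every $d$ and every $i < k$ there is an $e$ of colour $i$ with $R_j(d,e)$. Let $K_{j,i}$ say that $C_j(d)$ holds for some $d$ of colour $i$. By \eqref{h-b}, all $d$ with $C_j(d)$ have the same colour. So $K_{j,0},\dots,K_{j,k-1}$ are pairwise incompatible, and their disjunction is equivalent to $E_j$. Moreover, $K_{j,i} \to E_{j+1}$ implies the antecedent of \eqref{h-c}, since we can always choose $e$ of colour $i$. Therefore
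\begin{equation}\label{eq-colour}
(K_{j,i} \to E_{j+1}) \to E_j.
\end{equation}

For a node $x$, let $l$ be greatest such that $x \Vdash E_l$, and let $g(x) = (i_1,\dots,i_l)$, where $x \Vdash K_{j,i_j}$ for $1 \leq j \leq l$. Then $g$ is monotone, it sends the root to the empty sequence, and the preimages of cones are truth sets. If $l < h$ and $i < k$, then by \eqref{eq-colour} some $y \fge x$ forces $K_{l+1,i}$ but not $E_{l+2}$, so $g(y)$ is $g(x)$ followed by $i$. Thus $g$ is a p-morphism onto $k^{\leq h}$, and Lemma \ref{lem-pullback} finishes the proof.
\end{proof}

\begin{cor}\label{cor-dp}
Let $\Lambda \neq \IPC$ be an intermediate propositional logic which has the disjunction property or is contained in $\KC$. Then there is a sentence outside $\Q\Lambda$ all of whose translations are provable in $\HA(\Q\Lambda)$.
\end{cor}
\begin{proof}
We check the hypothesis of Theorem \ref{thm-dp}. In the first case it is given by Theorem \ref{thm-known}\eqref{k-dp}. In the second case, a Kripke model refuting a formula in $\wedge$ and $\to$ still refutes it after we add a top node forcing all variables, and the new frame validates $\KC$.
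\end{proof}

This applies to the logics of Kreisel and Putnam, of Scott and of Medvedev. It also applies to the logics of Gabbay and de Jongh, which are determined by the finite trees with branching at most $n$, for $n \geq 2$. For these, Theorem \ref{thm-class} shows that the de Jongh property does hold for the first-order logic of the same trees.

Table \ref{table-results} collects our results. The finitely valued G\"odel logics are among the simplest $\Lambda$ whose least first-order extensions it leaves undecided.

\begin{question}
For which $\Lambda$, other than $\IPC$, $\LC$ and classical logic, does $\HA$ have the de Jongh property for $\Q\Lambda$? Does it have the relativised property for every $\Q\Lambda$?
\end{question}

\begin{table}[ht]
\small
\begin{tabular}{llll}
\toprule
Logic & Unrelativised & Relativised & Reference\\
\midrule
$\Q\LC$ & Yes & Yes & \ref{cor-lc}, \ref{thm-rel}\\
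$\Q\KC$ & No & Yes & \ref{ex-kc}, \ref{thm-rel}\\
$\QLog(\C)$, $\C$ universal or & Iff $\Log(\C)$ is a logic & Yes & \ref{thm-class}, \ref{thm-rel}\\
\quad a class of finite frames & \quad of finite trees & &\\
$\Q\Lambda$, $\Lambda \neq \IPC$ with the & No & Open & \ref{cor-dp}\\
\quad disjunction property & & &\\
\bottomrule
\end{tabular}
\caption{The first-order de Jongh property for $\HA$.}
\label{table-results}
\end{table}

\end{document}
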